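\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}
\usepackage{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\B}{\mathbb B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TV}{\operatorname{d_{TV}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\re}{\operatorname{Re}}
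\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Almost commuting matrices and commuting dilations]{Almost commuting matrices and \\ the dimension of commuting dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ioana proved that $\F_2\times\F_2$ is not flexibly Hilbert-Schmidt stable. We show that this is witnessed, in every large dimension $d$, by unitaries whose commutators have operator norm at most $\log\log d/\log d$. Commutators $t$ times as large can force every approximate commuting dilation to have dimension at least $e^{t^2}d$. We also find the optimal error for dilations of unrestricted dimension: for commutators of size $\delta\leq(\log d)^{-1/2}$ it has order $(\delta\sqrt{\log d})^{1/2}$. Hence the obstruction behind the recent proofs that $C^*(\F_2\times\F_2)$ fails the local lifting property disappears below the scale $(\log d)^{-1/2}$, while instability persists almost down to the square of this scale. In particular, there is a homomorphism from $C^*(\F_2\times\F_2)$ to a matrix ultraproduct which has a unital completely positive lift but no homomorphic lift.
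\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Rosenthal \cite{Ro69} asked whether matrices with a small commutator have to lie near commuting matrices. For the normalized Hilbert-Schmidt norm, and uniformly in the dimension, this is true for self-adjoint, unitary and normal contractions (see \cite{Gl10,FK10,HS18,BK26}). Ioana \cite{Io21} found that it fails when each side is allowed to generate a noncommutative $*$-algebra. He constructed contractions $A,B$ for which $[A,B]$ and $[A,B^*]$ are arbitrarily small, but which stay far from all pairs for which both commutators vanish. He derived this from his main theorem, that $\F_2\times\F_2$ is not flexibly Hilbert-Schmidt stable.

Roydor \cite{Roy26}, Ioana \cite{Io26} and Ma \cite{Ma26} have recently shown that in such examples commutation cannot be restored even on a Hilbert space of unrestricted dimension. As a consequence, $C^*(\F_2\times\F_2)$ fails the local lifting property. The $d\times d$ matrices constructed in \cite{Roy26,Ma26} have commutators of order $(\log d)^{-1/2}$, which to our knowledge is the best rate available.

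In this paper we prove that $(\log d)^{-1/2}$ is the exact limit for examples of that kind, and we go well below it by means of a different obstruction. To state the results, let $\tau$ be the normalized trace of $\M_d=\M_d(\C)$. For an operator $T$ from $\C^d$ to a Hilbert space, let $\|T\|$ be its operator norm and put $\|T\|_2=\tau(T^*T)^{1/2}$. Logarithms are natural and von Neumann algebras are unital.

\begin{definition}\label{dilation}
Let $\mathcal S,\mathcal T\subset\M_d$ be finite sets. An {\it $\varepsilon$-dilation} of $(\mathcal S;\mathcal T)$ consists of a Hilbert space $\cK$, an isometry $W:\C^d\rightarrow\cK$ and commuting von Neumann algebras $P,Q\subset\B(\cK)$ with the following property: for every $x\in\mathcal S$ (respectively, $x\in\mathcal T$) there is $x'\in P$ (respectively, $x'\in Q$) such that
$$\|x'W-Wx\|_2\leq\varepsilon\quad\text{and}\quad\|x'^*W-Wx^*\|_2\leq\varepsilon.$$
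The {\it dimension} of the dilation is $\dim\cK$.
\end{definition}

This is a Hilbert-Schmidt counterpart of the dilations in \cite{Oz13}. A dilation of dimension $d$ is an approximation by matrices which generate commuting $*$-algebras.

\begin{main}\label{A}
There are $\varepsilon_0>0$ and $d_0\in\mathbb N$ such that the following holds. If $d\geq d_0$ and $1\leq t\leq\sqrt{\log d}/\log\log d$, then there are contractions $A,B\in\M_d$ such that
\begin{enumerate}[label=(\alph*)]
\item $\displaystyle\max\{\|[A,B]\|,\|[A,B^*]\|\}\leq t\,\frac{\log\log d}{\log d}$, and
\item every $\varepsilon_0$-dilation of $(A;B)$ has dimension at least $e^{t^2}d$.
\end{enumerate}
There are also unitaries $U_1,U_2,V_1,V_2\in\M_d$ such that the norms $\|[U_\alpha,V_\beta]\|$ satisfy the bound in (a) and $(U_1,U_2;V_1,V_2)$ satisfies (b).
\end{main}

For $t=1$ we obtain commutators of norm at most $\log\log d/\log d$, while $\|A-A'\|_2+\|B-B'\|_2>\varepsilon_0$ for all $A',B'\in\M_d$ with $[A',B']=[A',B'^*]=0$.

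We next express this in terms of groups. Maps $\varphi_n:\Gamma\rightarrow\mathrm U(d_n)$ form an {\it asymptotic homomorphism} if $\|\varphi_n(gh)-\varphi_n(g)\varphi_n(h)\|_2\rightarrow0$ for all $g,h\in\Gamma$. We say that unitary representations $\rho_n$ of $\Gamma$ on Hilbert spaces $\cK_n$ {\it dilate} $(\varphi_n)$ if there are isometries $W_n:\C^{d_n}\rightarrow\cK_n$ such that $\|W_n^*\rho_n(g)W_n-\varphi_n(g)\|_2\rightarrow0$ for all $g\in\Gamma$. Flexible Hilbert-Schmidt stability \cite{BL20} asks that this be always possible with $\dim\cK_n/d_n\rightarrow1$. Let $|g|$ denote word length.

\begin{mcor}\label{B}
Let $\Gamma=\F_k\times\F_l$, for integers $k,l\geq2$, and let $d_n\rightarrow\infty$. There is an asymptotic homomorphism $\varphi_n:\Gamma\rightarrow\mathrm U(d_n)$ which is not dilated by representations of dimension at most $2d_n$, and which satisfies, for all large $n$,
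$$\|\varphi_n(gh)-\varphi_n(g)\varphi_n(h)\|\leq|g|\,|h|\,\frac{\log\log d_n}{\log d_n},\quad\text{for every }g,h\in\Gamma.$$
\end{mcor}

When the dimension of the dilation is not restricted, we determine the optimal error up to a universal constant.

\begin{main}\label{C}
Let $d\geq2$ and $\delta>0$, and put $\theta=(\delta\sqrt{\log d})^{1/2}$.
\begin{enumerate}
\item If $A,B\in\M_d$ are contractions with $\|[A,B]\|_2,\|[A,B^*]\|_2\leq\delta$, then $(A;B)$ has a $4\theta$-dilation of dimension $d^3$.
\item If $d\geq d_0$ and $\theta\leq1$, then there are contractions $A,B\in\M_d$ with $\|[A,B]\|,\|[A,B^*]\|\leq\delta$ such that $(A;B)$ has no $\varepsilon_0\theta$-dilation of any dimension, finite or infinite.
\end{enumerate}
Both statements also hold for unitaries $(U_1,U_2;V_1,V_2)$ and the commutators $[U_\alpha,V_\beta]$.
\end{main}

Part (1) shows that the rate in \cite{Roy26,Ma26} cannot be improved. Part (2) can be obtained by rescaling the examples of those papers; we include a short separate proof. For dimension-dependent approximation results in the operator norm, see \cite{XRK25}.

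\begin{mcor}\label{D}
Let $\Gamma=\F_k\times\F_l$, for integers $k,l\geq2$, and let $d_n\rightarrow\infty$.
\begin{enumerate}
\item Let $\delta_n>0$. Consider the asymptotic homomorphisms $\varphi_n:\Gamma\rightarrow\mathrm U(d_n)$ with $\|[\varphi_n(g),\varphi_n(h)]\|_2\leq\delta_n$ for all free generators $g$ of $\F_k$ and $h$ of $\F_l$. Each of them is dilated by some sequence of representations if and only if $\delta_n\sqrt{\log d_n}\rightarrow0$.
\item For every free ultrafilter $\omega$ there is a unital $*$-homomorphism from $C^*(\Gamma)$ to the tracial ultraproduct $\prod_\omega\M_{d_n}$ which lifts to a unital completely positive map into $\ell^\infty(\mathbb N,\M_{d_n})$, but not to a $*$-homomorphism.
\end{enumerate}
\end{mcor}

\begin{remark}
Theorem \ref{C} is sharp, but we do not prove that Theorem \ref{A} is. In particular, we leave open whether commutators of size $o(\log\log d/\log d)$ can always be removed by a small perturbation in the same dimension.
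\end{remark}

\subsection*{Comments on the proofs}
The proof of Theorem \ref{A} has two parts. The first replaces two large families of matrices by two pairs. Call a finite family $(a_i)_{i\in I}$ of self-adjoint matrices {\it normalized} if $\sum_ia_i^2\leq1$. For two normalized families $a=(a_i)_{i\in I}$ and $b=(b_j)_{j\in J}$ on the same space, put
$$\gamma(a,b)=\max\Big\{\Big\|\sum_{i,j}[a_i,b_j]^*[a_i,b_j]\Big\|^{1/2},\ \big\|\big([a_i,b_j]\big)_{j\in J,\,i\in I}\big\|\Big\}.$$
The last term is the operator norm of a $J\times I$ block matrix.

\begin{proposition}\label{reduction}
There is a constant $K\geq1$ such that the following holds. Let $a=(a_i)_{i\in I}$ and $b=(b_j)_{j\in J}$ be normalized families on a Hilbert space $H$. Assume that $d\geq10^{15}$ and $\dim H,|I|,|J|\leq d^{1/5}$. Then there are self-adjoint contractions $S_1,S_2,T_1,T_2\in\M_d$ and $r\in\mathbb N$ with $r\dim H\geq d/4$ such that
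\begin{enumerate}
\item $\|[S_\alpha,T_\beta]\|\leq\gamma(a,b)/256$, for all $\alpha,\beta\in\{1,2\}$, and
\item for every $\varepsilon$-dilation $(\cK,W,P,Q)$ of $(S_1,S_2;T_1,T_2)$, there are an isometry $W_0:H\otimes\C^r\rightarrow\cK$ and completely positive contractions $\Theta_P:\B(H)\rightarrow P$ and $\Theta_Q:\B(H)\rightarrow Q$ with
\begin{align*}
\sum_i\|\Theta_P(a_i)W_0-W_0(a_i\otimes1)\|_2^2&\leq K\varepsilon,\\
\sum_j\|\Theta_Q(b_j)W_0-W_0(b_j\otimes1)\|_2^2&\leq K\varepsilon.
\end{align*}
\end{enumerate}
\end{proposition}

The idea of attaching to each side an auxiliary matrix algebra with spectral gap is Ioana's \cite{Io21}, and the use of the standard form to treat dilations comes from \cite{Roy26,Io26,Ma26}. Those papers encode a family as a block diagonal matrix. We encode it as a sum with Gaussian matrix coefficients. This makes the commutators small in operator norm, even when the families contain a few pairs which are far from commuting.

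The second part of the proof is the choice of the families. Let $X=(\Z/m\Z)^n$ and
$$E=\{(x,y)\in X\times X\mid x_i\neq y_i\text{ for all }i\}.$$
On $\ell^2(E)$, the first family records $x$ and shifts one of its coordinates, and the second does the same for $y$. The order of two shifts matters only if they act on the same coordinate and one of them leaves $E$. This gives commutators of order $(nm)^{-1/2}$ when $m\leq n$.

On the other hand, two commuting algebras are conditionally independent, with respect to the trace, over the center of either one. A dilation therefore yields a random variable $Z$ such that the mutual information of $x$ and $y$ given $Z$ is at most the logarithm of the ratio of the dimensions, up to an additive constant. The shifts keep each coordinate nearly uniform given $Z$. Avoiding the event $x_i=y_i$ then costs about $1/m$ units of information for each $i$, so the ratio of the dimensions is exponential in $n/m$. The set $E$ and this estimate are modeled on the lower bounds for set disjointness in communication complexity \cite{BFS86,BJKS04}.

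The proof of Theorem \ref{C}(1) uses a principle from the theory of random walks on groups: small entropy increments produce almost invariant vectors (see \cite{KV83,EK10}). We apply it to the von Neumann entropy of a random word in one of the two families, which never exceeds $2\log d$.

\section{Preliminaries}

\subsection{Functional calculus}
If $S,T$ are commuting bounded self-adjoint operators, $\eta$ is a vector and $f:\mathbb R\rightarrow\C$ is Lipschitz, then the spectral theorem gives
\begin{equation}\label{lip}
\|(f(S)-f(T))\eta\|\leq\operatorname{Lip}(f)\,\|(S-T)\eta\|.
\end{equation}
If $S$ and $T$ are contractions, it also gives
\begin{equation}\label{explower}
(\sin1)\,\|(S-T)\eta\|\leq\|(e^{iS}-e^{iT})\eta\|.
\end{equation}
We will apply these inequalities when $S$ is a left multiplication and $T$ is a right multiplication. For self-adjoint matrices $S,T$, two applications of Duhamel's formula show that $\|[e^{iS},e^{iT}]\|\leq\|[S,T]\|$, and the same holds for $\|\cdot\|_2$.

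\begin{lemma}\label{convert}
Let $S_1,S_2,T_1,T_2\in\M_d$ be self-adjoint contractions with $\|[S_\alpha,T_\beta]\|\leq\delta$. Put
$$A=\tfrac12(S_1+iS_2),\quad B=\tfrac12(T_1+iT_2),\quad U_\alpha=e^{iS_\alpha},\quad V_\beta=e^{iT_\beta}.$$
Then $A,B$ are contractions and $\|[A,B]\|,\|[A,B^*]\|,\|[U_\alpha,V_\beta]\|\leq\delta$. Every $\varepsilon$-dilation of $(A;B)$ or of $(U_1,U_2;V_1,V_2)$ is a $2\varepsilon$-dilation of $(S_1,S_2;T_1,T_2)$.
\end{lemma}

{\it Proof.} The norm estimates are clear. For a dilation of $(A;B)$, use that $S_1=2\re A$ and $S_2=2\im A$. For a dilation of the unitaries, note that $S_\alpha=f(\im U_\alpha)$, where $f$ equals $\arcsin$ on $[-\sin1,\sin1]$ and is extended continuously by constants. Since $\operatorname{Lip}(f)=1/\cos1<2$, we can apply \eqref{lip}. The same arguments apply to $T_\beta$. \hfill$\blacksquare$

\subsection{The standard form}
We use the following facts from \cite{Haa75}. A von Neumann algebra $\mathcal N$ has a standard representation on a Hilbert space $L^2(\mathcal N)$, with a positive cone and a conjugation $\mathcal J$ such that $\mathcal J\mathcal N\mathcal J=\mathcal N'$. Each normal state $\varphi$ is represented by a unique vector $\xi_\varphi$ in the cone, and $\|\xi_\varphi-\xi_\psi\|^2\leq\|\varphi-\psi\|$. For every unitary $u\in\mathcal N$, the operator $u\mathcal Ju\mathcal J$ preserves the cone.

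For a vector $\xi$ in a Hilbert bimodule we write $[x,\xi]=x\cdot\xi-\xi\cdot x$. Part (2) of the next lemma is a form of the argument in \cite{Roy26,Io26,Ma26}. The map in part (1) is of the type introduced by Accardi and Cecchini \cite{AC82}.

\begin{lemma}\label{standard}
Let $P\subset\B(\cK)$ be a von Neumann algebra and $W:\C^d\rightarrow\cK$ an isometry. There are a unital Hilbert $\M_d$-bimodule, a vector $\xi$ in it and a completely positive contraction $\Theta:\M_d\rightarrow P$ such that
\begin{enumerate}
\item $\|\Theta(x)W-Wx\|_2\leq\|[x,\xi]\|$, for every $x\in\M_d$, and
\item $\|[S,\xi]\|^2\leq3\|S'W-WS\|_2$, for every self-adjoint contraction $S\in\M_d$ and every self-adjoint $S'\in P$.
\end{enumerate}
\end{lemma}

{\it Proof.} Let $\mathcal H$ be the Hilbert space of operators $\C^d\rightarrow\cK$, with the norm $\|\cdot\|_2$. Let $\mathcal N\subset\B(\mathcal H)$ be generated by the left multiplications by $P'$ and the right multiplications $R_x$, $x\in\M_d$. The commutant of $\mathcal N$ on $\mathcal H$ is $P$, acting by left multiplication.

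Let $\varphi$ be the vector state of $W$ on $\mathcal N$ and put $\xi=\xi_\varphi$. We turn $L^2(\mathcal N)$ into an $\M_d$-bimodule by setting $\eta\cdot x=R_x\eta$ and $x\cdot\eta=\mathcal JR_{x^*}\mathcal J\eta$.

Define a partial isometry $v:\mathcal H\rightarrow L^2(\mathcal N)$ by $v(yW)=y\xi$, for $y\in\mathcal N$, and $v=0$ on $(\mathcal NW)^\perp$. It intertwines the two representations of $\mathcal N$. Hence $\Theta(x)=v^*\mathcal JR_{x^*}\mathcal Jv$ commutes with $\mathcal N$, and so $\Theta$ is a completely positive contraction into $P$. Since $\Theta(x)W-Wx=v^*[x,\xi]$, part (1) follows.

For (2), let $u=e^{iS}$ and $u'=e^{iS'}$. The vector state of $u'W$ on $\mathcal N$ is $\varphi$. The vector state $\psi$ of $Wu$ satisfies $\xi_\psi=R_u\mathcal JR_u\mathcal J\xi=u^*\cdot\xi\cdot u$. Using \eqref{lip}, we get
$$\|[u,\xi]\|^2\leq\|\varphi-\psi\|\leq2\|u'W-Wu\|_2\leq2\|S'W-WS\|_2.$$
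Since $2/\sin^21<3$, part (2) follows from \eqref{explower}. \hfill$\blacksquare$

\subsection{Spectral gap and Gaussian matrices}
The following is \cite[Lemma 4.3]{Io21}, where it is deduced from Hastings' theorem on quantum expanders \cite{Has07}.

\begin{lemma}\label{gap}
There is $\kappa>0$ such that for every $N\in\mathbb N$ there are $w_1,w_2\in\mathrm U(N)$ with $\|x-\tau(x)1\|_2\leq\kappa(\|[w_1,x]\|_2+\|[w_2,x]\|_2)$, for all $x\in\M_N$.
\end{lemma}

We normalize GUE matrices $G\in\M_N$ so that $\E\,\tau(G^2)=1$. The next estimate is essentially due to Haagerup and Thorbj{\o}rnsen \cite{HT99}. We recall its proof by Buchholz's method \cite{Bu01}.

\begin{lemma}\label{gauss}
There is a constant $C_0$ such that the following holds. Let $(G_i)$ be a finite family of independent GUE matrices in $\M_N$, and let $c_i$ be $p\times q$ matrices, with $p+q\leq N^2$. Then
$$\E\Big\|\sum_iG_i\otimes c_i\Big\|\leq C_0\max\Big\{\Big\|\sum_ic_i^*c_i\Big\|,\Big\|\sum_ic_ic_i^*\Big\|\Big\}^{1/2}.$$
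\end{lemma}

{\it Proof.} Replacing $c_i$ by $\left(\begin{smallmatrix}0&c_i\\c_i^*&0\end{smallmatrix}\right)$ and rescaling, we may assume that the $c_i$ are self-adjoint, of size at most $N^2$, and $\sum_ic_i^2\leq1$. Let $Y=\sum_iG_i\otimes c_i$. By Wick's formula,
$$\E\,\tau(Y^{2N})=\sum_\nu\lambda_\nu\sum_{(i_1,\dots,i_{2N})}\tau(c_{i_1}\cdots c_{i_{2N}}).$$
Here $\nu$ runs over the pairings of $\{1,\dots,2N\}$, the inner sum is over the tuples which are constant on each pair, and the weights $\lambda_\nu\geq0$ add up to $\E\,\tau(G^{2N})$.

For fixed $\nu$, the operator $\sum c_{i_1}\cdots c_{i_{2N}}$ is a product of $2N$ factors, each of which is the column $(c_i)_i$ or its adjoint, tensored with an identity. So it is a contraction. Therefore $\E\|Y\|^{2N}\leq N^3\,\E\|G\|^{2N}$. The standard tail bound $\mathbb P(\|G\|>s)\leq e^{-cNs^2}$, valid for $s$ above an absolute constant, shows that $(\E\|G\|^{2N})^{1/(2N)}$ is bounded. \hfill$\blacksquare$

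\section{Proof of Proposition \ref{reduction}}

Write $\gamma=\gamma(a,b)$. Put $N=\lfloor(d/(25\dim H))^{1/2}\rfloor$, $r=25N^2$ and $d'=r\dim H$. Then $d/4\leq d'\leq d$ and $N\geq d^{2/5}/10\geq100\,d^{1/5}$. In particular, Lemma \ref{gauss} applies to all the coefficient matrices below. We identify each tensor factor with its copy in the tensor product.

\subsection{The matrices}
Let $(G_i)_{i\in I}$ be independent GUE matrices in $\M_N$ and put $S=\sum_iG_i\otimes a_i$. The column $([S,b_j])_{j\in J}$ equals $\sum_iG_i\otimes c_i$, where $c_i$ is the column $([a_i,b_j])_{j\in J}$. The two terms in the definition of $\gamma$ are $\|\sum_ic_i^*c_i\|^{1/2}$ and $\|\sum_ic_ic_i^*\|^{1/2}$. Moreover,
$$\E\sum_{i,i'\in I}|\tau(G_iG_{i'})-\delta_{i,i'}|^2=\frac{|I|^2+|I|}{N^2}\leq2\cdot10^{-4}.$$
By Lemma \ref{gauss} and Markov's inequality, we can fix the $G_i$ so that
\begin{equation}\label{choice}
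\|S\|\leq4C_0,\qquad\Big\|\sum_j[S,b_j]^*[S,b_j]\Big\|^{1/2}\leq4C_0\gamma,\qquad\big(\tau(G_iG_{i'})\big)_{i,i'}\geq\tfrac12.
\end{equation}
Next, let $T=\sum_jb_j\otimes G_j'$, with independent GUE matrices $G_j'$ in a second copy of $\M_N$. Then $[S,T]=\sum_j[S,b_j]\otimes G_j'$, and the coefficients $[S,b_j]$ are skew-adjoint. So we can fix the $G_j'$ in the same way, with
$$\|T\|\leq4C_0,\qquad\|[S,T]\|\leq16C_0^2\gamma,\qquad\big(\tau(G_j'G_{j'}')\big)_{j,j'}\geq\tfrac12.$$

Let $w_1,w_2$ be as in Lemma \ref{gap}. Let $y_1,\dots,y_4$ be their real and imaginary parts in the first copy of $\M_N$, and put $y_5=S/(4C_0)$. Define $y_1',\dots,y_5'$ similarly, using the second copy of $\M_N$ and $T$. In
$$\M_{d'}=\M_5\otimes\M_N\otimes\B(H)\otimes\M_N\otimes\M_5,$$
let $e_{k,l}$ and $e_{k,l}'$ be the matrix units of the first and last factors, and define
\begin{align*}
S_1&=\frac1{16}\sum_{k=1}^5e_{k,k}(y_k+3k),&S_2&=\frac15\sum_{k,l=1}^5e_{k,l},\\
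T_1&=\frac1{16}\sum_{k=1}^5e_{k,k}'(y_k'+3k),&T_2&=\frac15\sum_{k,l=1}^5e_{k,l}'.
\end{align*}
These are self-adjoint contractions. We extend them by zero to elements of $\M_d$. All the commutators $[S_\alpha,T_\beta]$ vanish, except for $[S_1,T_1]=\frac1{256}e_{5,5}e_{5,5}'[y_5,y_5']$. This proves (1).

\subsection{Recovering the families}
Consider an $\varepsilon$-dilation $(\cK,W,P,Q)$ and let $W_0$ be the restriction of $W$ to $\C^{d'}\cong H\otimes\C^r$. Since $d'\geq d/4$, the errors at most double. After taking real parts, we find self-adjoint $S_\alpha'\in P$ with $\|S_\alpha'W_0-W_0S_\alpha\|_2\leq2\varepsilon$. Apply Lemma \ref{standard} to $P$ and $W_0$. We get $\xi$ and $\Theta$ with $\|[S_\alpha,\xi]\|^2\leq6\varepsilon$. Below, $O(\cdot)$ involves only universal constants.

The diagonal blocks of $16S_1$ have spectra in the intervals $[3k-1,3k+1]$. Hence $e_{k,k}=f_k(S_1)$, for a $16$-Lipschitz function $f_k$. We also have
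$$e_{k,l}=5e_{k,k}S_2e_{l,l}\quad\text{and}\quad y_k=\sum_{l=1}^5e_{l,k}(16S_1-3k)e_{k,l}.$$
By \eqref{lip} and the Leibniz rule, $\|[y_k,\xi]\|=O(\sqrt\varepsilon)$ for every $k$.

As a bimodule over the first copy of $\M_N$, the space containing $\xi$ has the form $L^2(\M_N)\otimes\mathcal L$, and its central vectors are $1\otimes\mathcal L$. Let $\xi_0$ be the orthogonal projection of $\xi$ onto $1\otimes\mathcal L$. Applying Lemma \ref{gap} in each coordinate of $\mathcal L$ gives
$$\|\xi-\xi_0\|^2\leq2\kappa^2\big(\|[w_1,\xi]\|^2+\|[w_2,\xi]\|^2\big)=O(\varepsilon).$$
Thus $\|[S,\xi_0]\|=O(\sqrt\varepsilon)$. The vectors $[a_i,\xi_0]$ also lie in $1\otimes\mathcal L$, and $[S,\xi_0]=\sum_iG_i\cdot[a_i,\xi_0]$. By the last inequality in \eqref{choice},
$$\sum_i\|[a_i,\xi_0]\|^2\leq2\|[S,\xi_0]\|^2=O(\varepsilon).$$
Since $a$ is normalized, $\sum_i\|[a_i,\xi-\xi_0]\|^2\leq4\|\xi-\xi_0\|^2$. Hence $\sum_i\|[a_i,\xi]\|^2=O(\varepsilon)$. By Lemma \ref{standard}(1), the restriction $\Theta_P$ of $\Theta$ to $\B(H)$ satisfies the first inequality in (2). The same argument, with $Q$ and $T_1,T_2$, gives the second. \hfill$\blacksquare$

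\section{Proof of Theorem \ref{A}}

\subsection{Construction}
\begin{notation}\label{construction}
Let $n\geq m\geq200$ be integers and write $\Z_m=\Z/m\Z$.
\begin{enumerate}
\item Let $X=\Z_m^n$, $E=\{(x,y)\in X\times X\mid x_i\neq y_i\text{ for all }i\}$ and $H=\ell^2(E)$. We put $\delta_{(x,y)}=0$ if $(x,y)\notin E$.
\item For $x\in X$, let $p_x$ be the projection onto the span of $\{\delta_{(x,y)}\mid y\in X\}$. For $y\in X$, let $q_y$ be the projection onto the span of $\{\delta_{(x,y)}\mid x\in X\}$.
\item Let $\Sigma=\{1,\dots,n\}\times\Z_m$. For $s=(i,g)\in\Sigma$ and $x\in X$, let $x+s$ be the result of adding $g$ to $x_i$. Define partial isometries on $H$ by
$$u_s\delta_{(x,y)}=\delta_{(x+s,y)}\quad\text{and}\quad v_s\delta_{(x,y)}=\delta_{(x,y+s)},\quad\text{for }(x,y)\in E.$$
\item Let $a$ be the family formed by $p_x/\sqrt2$, for $x\in X$, and by $\re u_s/\sqrt{2nm}$ and $\im u_s/\sqrt{2nm}$, for $s\in\Sigma$. Define $b$ in the same way from $q_y$ and $v_s$.
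\end{enumerate}
\end{notation}

\begin{lemma}\label{almost}
The families $a$ and $b$ are normalized, and $\gamma(a,b)\leq2/\sqrt{nm}$.
\end{lemma}

{\it Proof.} Write $|z|^2=z^*z$. For every linear map $\Lambda$ on $\B(H)$ we have
\begin{equation}\label{parallelogram}
|\Lambda(\re u)|^2+|\Lambda(\im u)|^2=\tfrac12\big(|\Lambda(u)|^2+|\Lambda(u^*)|^2\big).
\end{equation}
Taking $\Lambda=\mathrm{id}$ shows that the families are normalized.

The projections $p_x$ commute with $b$, and the projections $q_y$ commute with $a$. The space $H$ is a tensor product over the $n$ coordinates, and $u_{(i,g)},v_{(i,g)}$ act on the $i$-th factor. Thus only shifts of the same coordinate contribute to $\gamma(a,b)$.

Fix $i$ and put $c_{g,h}=[u_{(i,g)},v_{(i,h)}]$. This operator sends $\delta_{(x,y)}$ to $0$ or to $\pm\delta_{(x+(i,g),\,y+(i,h))}$. The result is $0$ unless $g=y_i-x_i$ or $h=x_i-y_i$. Hence $\sum_{g,h}|c_{g,h}|^2$ is a diagonal operator bounded by $2m$. Since $u_{(i,g)}^*=u_{(i,-g)}$ and $v_{(i,h)}^*=v_{(i,-h)}$, two applications of \eqref{parallelogram} bound the square of the first term in $\gamma(a,b)$ by
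$$\frac{n\cdot2m}{(2nm)^2}=\frac1{2nm}.$$
After deleting zero rows and columns, the block matrix in the second term is a direct sum over the $n$ coordinates. Each summand is a $2m\times2m$ array of operators of norm at most $1/(nm)$. So the second term is at most $2/n\leq2/\sqrt{nm}$. \hfill$\blacksquare$

\subsection{A lower bound on mutual information}
For probability measures $\mu,\nu$ on a finite set, let $\TV(\mu,\nu)=\sum(\mu-\nu)_+$ and $D(\mu\|\nu)=\sum\mu\log(\mu/\nu)$. Let $\mathcal Z$ be a finite set and $\pi$ a probability measure on $\mathcal Z\times X\times X$. For $s\in\Sigma$, put $\pi^{1,s}(z,x,y)=\pi(z,x+s,y)$ and $\pi^{2,s}(z,x,y)=\pi(z,x,y+s)$. For $\alpha\in\{1,2\}$, let
$$\partial_\alpha(\pi)=\frac1{nm}\sum_{s\in\Sigma}\TV(\pi^{\alpha,s},\pi).$$

\begin{lemma}\label{information}
Let $(Z,\mathsf x,\mathsf y)$ have law $\pi$, and assume that $(\mathsf x,\mathsf y)\in E$ almost surely. Then the conditional mutual information satisfies
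$$I(\mathsf x:\mathsf y\mid Z)\geq\frac nm\big(1-\partial_1(\pi)-\partial_2(\pi)\big).$$
\end{lemma}

{\it Proof.} Let $Z_i=(Z,\mathsf x_1,\dots,\mathsf x_{i-1})$. By the chain rule,
\begin{equation}\label{chain}
I(\mathsf x:\mathsf y\mid Z)=\sum_{i=1}^nI(\mathsf x_i:\mathsf y\mid Z_i)\geq\sum_{i=1}^nI(\mathsf x_i:\mathsf y_i\mid Z_i).
\end{equation}
Fix $i$ and condition on a value of $Z_i$. Let $\zeta$ be the conditional law of $(\mathsf x_i,\mathsf y_i)$ and let $\mu,\nu$ be its marginals. Let $\lambda$ be the uniform measure on $\Z_m$. Since $\zeta$ gives no mass to the diagonal,
$$D(\zeta\|\mu\otimes\nu)\geq-\log\Big(1-\sum_g\mu(g)\nu(g)\Big)\geq\sum_g\mu(g)\nu(g).$$
For $\alpha,\beta\geq0$ we have $\alpha\beta\geq1-(1-\alpha)_+-(1-\beta)_+$. Applying this to $m\mu(g)$ and $m\nu(g)$ and summing over $g$, we obtain
$$D(\zeta\|\mu\otimes\nu)\geq\frac1m\big(1-\TV(\mu,\lambda)-\TV(\nu,\lambda)\big).$$

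The average of $\TV(\mu,\lambda)$ over $Z_i$ is the distance between the laws of $(Z_i,\mathsf x_i)$ and $(Z_i,\mathsf x_i-\mathsf g)$, where $\mathsf g\in\Z_m$ is uniform and independent. It is therefore at most $\frac1m\sum_g\TV(\pi^{1,(i,g)},\pi)$. Similarly, the average of $\TV(\nu,\lambda)$ is at most $\frac1m\sum_g\TV(\pi^{2,(i,g)},\pi)$. We conclude by summing over $i$ and using \eqref{chain}. \hfill$\blacksquare$

\subsection{An exponential lower bound on the dimension of a dilation}

\begin{lemma}\label{dimension}
Let $a,b$ be as in Notation \ref{construction}. Let $P,Q\subset\B(\cK)$ be commuting von Neumann algebras. Assume that $W_0:H\otimes\C^r\rightarrow\cK$, $\Theta_P$ and $\Theta_Q$ are as in Proposition \ref{reduction}(2), with $K\varepsilon\leq1/3600$. Then
$$\dim\cK\geq\tfrac15\,e^{n/(2m)}\,r\dim H.$$
\end{lemma}

{\it Proof.} We may assume that $\cK$ is finite dimensional. Put $L=\dim\cK/(r\dim H)$ and $\eta=1/30$. We write $W$ for $W_0$ and omit the factor $\otimes1$. Let $p_x',u_s'$ be the images of $p_x,u_s$ under $\Theta_P$, and $q_y',v_s'$ the images of $q_y,v_s$ under $\Theta_Q$. These are contractions, the $p_x'$ and $q_y'$ are positive, and $\sum_xp_x'\leq1$, $\sum_yq_y'\leq1$. The hypothesis gives
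\begin{equation}\label{errors}
\sum_x\|p_x'W-Wp_x\|_2^2\leq\eta^2\quad\text{and}\quad\frac1{nm}\sum_s\|u_s'W-Wu_s\|_2^2\leq\eta^2,
\end{equation}
together with the same estimates for $q_y$ and $v_s$.

Let $\mathcal Z$ be the set of minimal central projections of $P$. They commute with both $P$ and $Q$. Define
$$\pi(z,x,y)=\|zWp_xq_y\|_2^2.$$
Then $\pi$ is a probability measure whose marginal on $X\times X$ is the uniform measure on $E$.

\begin{claim}\label{invariant}
$\partial_\alpha(\pi)\leq2\big(\eta^2+\frac1{m-1}\big)^{1/2}<\frac16$, for $\alpha\in\{1,2\}$.
\end{claim}

{\it Proof of Claim \ref{invariant}.} Fix $s\in\Sigma$. If $(x,y)$ and $(x+s,y)$ both lie in $E$, then
$$\|zWp_{x+s}q_y\|_2=\|zWu_sp_xq_y\|_2\leq\|zWp_xq_y\|_2+\|z(Wu_s-u_s'W)p_xq_y\|_2,$$
because $u_s'$ is a contraction which commutes with $z$. The triples with $(x,y)\notin E$ have total $\pi^{1,s}$-mass at most $1/(m-1)$. Hence
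$$\sum\big(\sqrt{\pi^{1,s}}-\sqrt\pi\big)_+^2\leq\|u_s'W-Wu_s\|_2^2+\frac1{m-1}.$$
By the Cauchy-Schwarz inequality, $\TV(\pi^{1,s},\pi)$ is at most twice the square root of the left side. Averaging over $s$ and using \eqref{errors} proves the claim for $\alpha=1$. The case $\alpha=2$ is identical. \hfill$\square$

Next, define
$$\sigma(z,x,y)=\frac{\Tr(zp_x'q_y')}{\dim\cK}\quad\text{and}\quad\mathcal G=\{(z,x,y)\mid\pi(z,x,y)\leq4L\sigma(z,x,y)\}.$$

\begin{claim}\label{dominated}
$\pi(\mathcal G)\geq1-16\eta^2$.
\end{claim}

{\it Proof of Claim \ref{dominated}.} Let $\pi'(z,x,y)=\|zp_x'q_y'W\|_2^2$. As $zp_x'q_y'$ is a positive contraction, $\pi'\leq L\sigma$. The identity
$$p_x'q_y'W-Wp_xq_y=p_x'(q_y'W-Wq_y)+(p_x'W-Wp_x)q_y$$
and \eqref{errors} give that $\sum(\sqrt\pi-\sqrt{\pi'})^2\leq4\eta^2$. Outside $\mathcal G$ we have $\sqrt\pi-\sqrt{\pi'}\geq\sqrt\pi/2$, and the claim follows. \hfill$\square$

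Let $\widehat\pi$ be $\pi$ conditioned on $\mathcal G$. By Claim \ref{dominated}, $\widehat\pi\leq5L\sigma$ and $\TV(\widehat\pi,\pi)\leq16\eta^2$. By Claim \ref{invariant}, $\partial_\alpha(\widehat\pi)\leq\frac16+32\eta^2<\frac14$. If $(Z,\mathsf x,\mathsf y)$ has law $\widehat\pi$, then Lemma \ref{information} gives
\begin{equation}\label{lower}
I(\mathsf x:\mathsf y\mid Z)\geq\frac n{2m}.
\end{equation}

For $z\in\mathcal Z$ we can write $z\cK=\cK_1\otimes\cK_2$, with $Pz=\B(\cK_1)\otimes1$ and $Qz\subset1\otimes\B(\cK_2)$. Hence $\sigma(z,x,y)$ is the product of a function of $(z,x)$ and a function of $(z,y)$. The total mass of $\sigma$ is at most $1$, so its normalization $\widehat\sigma$ still satisfies $\widehat\pi\leq5L\widehat\sigma$. Since $x$ and $y$ are independent given $z$ under $\widehat\sigma$, we have
\begin{align*}
\log(5L)\geq D(\widehat\pi\|\widehat\sigma)={}&I(\mathsf x:\mathsf y\mid Z)+D(\widehat\pi_Z\|\widehat\sigma_Z)\\
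&+\E\,D(\widehat\pi_{\mathsf x|Z}\|\widehat\sigma_{\mathsf x|Z})+\E\,D(\widehat\pi_{\mathsf y|Z}\|\widehat\sigma_{\mathsf y|Z}).
\end{align*}
The last three terms are nonnegative. Together with \eqref{lower}, this gives $5L\geq e^{n/(2m)}$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{A}}
Put $\varepsilon_0=1/(7200K)$,
$$n=\Big\lfloor\frac{\log d}{10\log\log d}\Big\rfloor\quad\text{and}\quad m=\Big\lfloor\frac n{8t^2}\Big\rfloor.$$
If $d_0$ is large, then $n\geq\log d/(11\log\log d)$, and so $n/(8t^2)\geq(\log\log d)/88\geq200$. Thus $200\leq m\leq n$ and $m\geq n/(9t^2)$.

Consider the families $a,b$ of Notation \ref{construction}. Their cardinalities and $\dim H$ are at most $m^{2n}$, which is at most $d^{1/5}$ because $m\leq\log d$. Proposition \ref{reduction} and Lemma \ref{almost} give self-adjoint contractions $S_1,S_2,T_1,T_2\in\M_d$ with
$$\|[S_\alpha,T_\beta]\|\leq\frac1{128\sqrt{nm}}\leq\frac{3t}{128\,n}\leq t\,\frac{\log\log d}{\log d}.$$
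By Proposition \ref{reduction}(2) and Lemma \ref{dimension}, every $2\varepsilon_0$-dilation of $(S_1,S_2;T_1,T_2)$ has dimension at least
$$\frac d{20}\,e^{n/(2m)}\geq\frac d{20}\,e^{4t^2}\geq e^{t^2}d,$$
where we used that $e^3>20$. The theorem now follows from Lemma \ref{convert}. \hfill$\blacksquare$

\section{Proof of Theorem \ref{C}}

\subsection{Dilations from random words}
Let $L^2(\M_d)$ be $\M_d$ with the norm $\|\cdot\|_2$, and let $L_x,R_x$ be the operators of left and right multiplication on it. We write $\|\cdot\|_{\HS}$ for the unnormalized Hilbert-Schmidt norm of operators on $L^2(\M_d)$. The next result is uniform in the number of unitaries.

\begin{proposition}\label{entropy}
Let $d\geq2$ and $\delta>0$. Assume that $U_1,\dots,U_k,V_1,\dots,V_l\in\mathrm U(d)$ satisfy $\frac1{kl}\sum_{i,j}\|[U_i,V_j]\|_2^2\leq\delta^2$. Then there is an isometry $W:\C^d\rightarrow\C^d\otimes L^2(\M_d)$ such that
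\begin{align*}
\frac1k\sum_i\|(1\otimes L_{U_i})W-WU_i\|_2^2&\leq2\delta\sqrt{\log d},\\
\frac1l\sum_j\|(V_j\otimes1)W-WV_j\|_2^2&\leq2\delta\sqrt{\log d}.
\end{align*}
\end{proposition}

{\it Proof.} Let $s$ be a random unitary which equals $1$ with probability $1/2$, and is otherwise chosen uniformly from the list $U_1^{\pm1},\dots,U_k^{\pm1}$. Let $w_p$ be a product of $p$ independent copies of $s$. Let $\rho_p$ be the expectation of the rank one projection of $L^2(\M_d)$ onto $\C w_p$. Then $\rho_p$ is a density matrix and $\rho_{p+1}=\E\,R_s\rho_pR_s^*$.

Let $\mathrm S(\rho)=-\Tr(\rho\log\rho)$ and $D(\rho\|\rho')=\Tr(\rho(\log\rho-\log\rho'))$. Expanding in eigenbases and using Jensen's inequality gives the standard estimate
$$D(\rho\|\rho')\geq-2\log\Tr(\rho^{1/2}\rho'^{1/2})\geq\|\rho^{1/2}-\rho'^{1/2}\|_{\HS}^2.$$
It follows that
\begin{align*}
\mathrm S(\rho_{p+1})-\mathrm S(\rho_p)&=\E\,D(R_s\rho_pR_s^*\|\rho_{p+1})\\
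&\geq\E\|R_s\rho_p^{1/2}R_s^*-\rho_{p+1}^{1/2}\|_{\HS}^2\geq\frac1{4k}\sum_i\|[R_{U_i},\rho_p^{1/2}]\|_{\HS}^2.
\end{align*}
The last step uses the triangle inequality and the fact that $s=1$ with probability at least $1/2$.

Put $N=\lceil4\sqrt{\log d}/\delta\rceil$. Since $0\leq\mathrm S(\rho_p)\leq2\log d$, there is $0\leq p<N$ for which the entropy increment is at most $2\log d/N$. Fix such a $p$ and let $\xi=\rho_p^{1/2}$. Then
\begin{equation}\label{first}
\frac1k\sum_i\|[R_{U_i},\xi]\|_{\HS}^2\leq\frac{8\log d}N\leq2\delta\sqrt{\log d}.
\end{equation}

The operator $\Phi(x)=\E\,s^*xs$ on $L^2(\M_d)$ satisfies $0\leq\Phi\leq1$, so $1-\Phi^p\leq p(1-\Phi)$. Hence
\begin{align*}
\|(L_{V_j}-R_{V_j})\xi\|_{\HS}^2&=\E\|[V_j,w_p]\|_2^2=2\langle(1-\Phi^p)V_j,V_j\rangle\\
&\leq p\,\E\|[V_j,s]\|_2^2=\frac p{2k}\sum_i\|[U_i,V_j]\|_2^2.
\end{align*}
As $p\leq4\sqrt{\log d}/\delta$, we obtain
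\begin{equation}\label{second}
\frac1l\sum_j\|(L_{V_j}-R_{V_j})\xi\|_{\HS}^2\leq2\delta\sqrt{\log d}.
\end{equation}

It remains to view $\xi$ as an isometry. Let $(x_q)$ be an orthonormal basis of $L^2(\M_d)$. For an operator $Y$ on $L^2(\M_d)$, define $\widehat Y:\C^d\rightarrow\C^d\otimes L^2(\M_d)$ by $\widehat Y\zeta=\sum_qY(x_q)\zeta\otimes x_q^*$. Then $\|\widehat Y\|_2=\|Y\|_{\HS}$. For $x\in\M_d$, one checks on rank one operators that
$$(x\otimes1)\widehat Y=\widehat{L_xY},\qquad\widehat Yx=\widehat{R_xY},\qquad(1\otimes L_x)\widehat Y=\widehat{YR_x}.$$
Put $W=\widehat\xi$. For every $x\in\M_d$ we have
$$\tau(W^*Wx)=\Tr(R_x\rho_p)=\E\,\tau(w_p^*w_px)=\tau(x).$$
So $W$ is an isometry, and \eqref{first} and \eqref{second} are the desired estimates. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{C}}
(1) For unitaries $U,U'$ we have $\|U'^*W-WU^*\|_2=\|U'W-WU\|_2$. Thus Proposition \ref{entropy}, with $k=l=2$, gives a $2\theta$-dilation in the unitary case.

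For contractions, let $S_1=\re A$, $S_2=\im A$, $T_1=\re B$ and $T_2=\im B$. Then $\|[e^{iS_\alpha},e^{iT_\beta}]\|_2\leq\|[S_\alpha,T_\beta]\|_2\leq\delta$. Apply Proposition \ref{entropy} to these exponentials. By \eqref{explower}, for $x\in\{A,A^*\}$ we get
$$\|(1\otimes L_x)W-Wx\|_2\leq\sum_{\alpha=1}^2\|(1\otimes L_{S_\alpha})W-WS_\alpha\|_2\leq\frac{2\sqrt2\,\theta}{\sin1}\leq4\theta.$$
The same bound holds for $\|(x\otimes1)W-Wx\|_2$, for $x\in\{B,B^*\}$.

(2) Let $n=\lfloor\frac15\log_2d\rfloor$ and $H=(\C^2)^{\otimes n}$. Let $\mathsf X_i,\mathsf Z_i$ be two anticommuting Pauli matrices in the $i$-th tensor factor. The families $a=(\mathsf X_i/\sqrt n)_i$ and $b=(\mathsf Z_i/\sqrt n)_i$ are normalized, and $\gamma(a,b)=2/\sqrt n$. For large $d$, Proposition \ref{reduction} gives $S_1,S_2,T_1,T_2\in\M_d$ with $\|[S_\alpha,T_\beta]\|\leq(\log d)^{-1/2}$.

Suppose that these matrices have an $\varepsilon$-dilation. By Proposition \ref{reduction}(2), there is $i$ such that the numbers
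$$\eta_1=\|\Theta_P(\mathsf X_i)W_0-W_0\mathsf X_i\|_2\quad\text{and}\quad\eta_2=\|\Theta_Q(\mathsf Z_i)W_0-W_0\mathsf Z_i\|_2$$
satisfy $\eta_1^2+\eta_2^2\leq2K\varepsilon$. Since $\Theta_P(\mathsf X_i)$ and $\Theta_Q(\mathsf Z_i)$ are commuting contractions,
$$2=\|W_0[\mathsf X_i,\mathsf Z_i]\|_2\leq2(\eta_1+\eta_2)\leq4\sqrt{K\varepsilon}.$$
Hence $\varepsilon\geq1/(4K)>2\varepsilon_0$. It follows that $(\theta S_1,\theta S_2;\theta T_1,\theta T_2)$ has no $2\varepsilon_0\theta$-dilation. Its commutators have norm at most $\theta^2(\log d)^{-1/2}=\delta$, and Lemma \ref{convert} finishes the proof. \hfill$\blacksquare$

\section{Proofs of Corollaries \ref{B} and \ref{D}}

Let $U_1,U_2,V_1,V_2\in\mathrm U(d)$ satisfy $\|[U_\alpha,V_\beta]\|\leq\delta$. Let $U$ and $V$ be the representations of $\F_k$ and $\F_l$ which send the first two generators to these unitaries and the other generators to $1$. Define $\varphi(g_1,g_2)=U(g_1)V(g_2)$. For $g=(g_1,g_2)$ and $h=(h_1,h_2)$, the Leibniz rule gives
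\begin{equation}\label{defect}
\|\varphi(gh)-\varphi(g)\varphi(h)\|=\|[U(h_1),V(g_2)]\|\leq|g|\,|h|\,\delta.
\end{equation}
Also, if $W$ is an isometry and $u,u'$ are unitaries, then
\begin{equation}\label{compression}
\tfrac12\|u'W-Wu\|_2^2\leq\|W^*u'W-u\|_2\leq\|u'W-Wu\|_2.
\end{equation}
So representations which dilate an asymptotic homomorphism give $\varepsilon_n$-dilations, of the same dimensions, of the images of the generators, with $\varepsilon_n\rightarrow0$.

\subsection{Proof of Corollary \ref{B}}
For $d_n\geq d_0$, define $\varphi_n$ as above from the unitaries in Theorem \ref{A} with $t=1$. Let $\varphi_n$ be trivial otherwise. The conclusion follows from \eqref{defect}, \eqref{compression} and the inequality $e>2$. \hfill$\blacksquare$

\subsection{Proof of Corollary \ref{D}}
(1) Assume that $\delta_n\sqrt{\log d_n}\rightarrow0$. Apply Proposition \ref{entropy} to the images $U_i,V_j$ of the generators under $\varphi_n$, and let $W_n$ be the resulting isometry. The unitaries $1\otimes L_{U_i}$ and $V_j\otimes1$ define a representation $\rho_n$ of $\Gamma$. We have $\|\rho_n(g)W_n-W_n\varphi_n(g)\|_2\rightarrow0$ for every generator $g$. By telescoping and asymptotic multiplicativity, this holds for all $g\in\Gamma$. Thus $(\rho_n)$ dilates $(\varphi_n)$.

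Conversely, assume that $\delta_n\sqrt{\log d_n}\geq c$ along a subsequence, for some $c\in(0,1]$. Along this subsequence, define $\varphi_n$ from the unitaries in Theorem \ref{C}(2) with $\delta=c/\sqrt{\log d_n}$, and let $\varphi_n$ be trivial for the other $n$. By \eqref{defect} this is an asymptotic homomorphism, and by \eqref{compression} no sequence of representations dilates it.

(2) The asymptotic homomorphism constructed for Corollary \ref{B} induces a unital $*$-homomorphism $C^*(\Gamma)\rightarrow\prod_\omega\M_{d_n}$. Since $\log\log d_n/\sqrt{\log d_n}\rightarrow0$, part (1) provides representations $\rho_n$ which dilate it. Then $x\mapsto(W_n^*\rho_n(x)W_n)_n$ is a unital completely positive lift. A $*$-homomorphic lift would give an $\varepsilon_0$-dilation of dimension $d_n$ of the unitaries in Theorem \ref{A}, for $\omega$-almost every $n$. This is impossible. \hfill$\blacksquare$

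\end{document}
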